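\documentclass[a4paper,UKenglish,thm-restate]{lipics-v2021}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\title{Simpler Deterministic Modular Subset Sum}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Design and analysis of algorithms}
\keywords{Modular Subset Sum, dynamic programming, deterministic algorithms}

\nolinenumbers
\hideLIPIcs

\newtheorem{invariant}[theorem]{Invariant}

\newcommand\bigO{\mathcal{O}}
\newcommand\Zm{\mathbb{Z}_m}
\newcommand\Walk{\textnormal{\textsc{Walk}}}
\newcommand\AddAll{\textnormal{\textsc{AddAll}}}

\begin{document}

\maketitle

\begin{abstract}
    The \emph{Modular Subset Sum} problem asks which residues modulo $m$ are sums of subsets of a given multiset.
    Potępa (ESA'21) solved it deterministically in $\bigO(m \log m \cdot \alpha(m))$ time and $\bigO(m)$ space,
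    using a tree structure for strings combined with union-find.
    Le and Le (2026) reached $\bigO(m)$ time using interval lists, packed bitsets and a theorem from additive combinatorics.

    We give a deterministic $\bigO(m \log m)$-time, $\bigO(m)$-space algorithm that works with plain arrays and unordered lists.
    It rests on one short lemma: the positions where a set differs from one of its shifts
    can be found by walking from a few starting points, which are read off from the differences for the previous shift.
    An elementary recursion on the largest prime factor of $m$ then lowers the running time to $\bigO(m)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the \emph{Modular Subset Sum} problem we receive a modulus $m$ and a multiset $X$ of elements of $\Zm$.
The task is to compute the set $X^* \subseteq \Zm$ of the sums of all sub-multisets of $X$, including the empty one.
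As in \cite{Potepa2021,Le2026}, the input lists each distinct element once, together with its multiplicity,
so running times can be stated in terms of $m$ alone.

Bellman's dynamic program \cite{Bellman1957} starts from $S = \{0\}$ and replaces $S$ by $S \cup (S+x)$ for each $x \in X$.
Done directly, every such iteration takes $\bigO(m)$ time.
Koiliaris and Xu \cite{Koiliaris2017} solved the whole problem in $\bigO(m^{5/4} \operatorname{polylog} m)$ time by divide and conquer.
The first near-linear algorithm, due to Axiotis et al.\ \cite{Axiotis2019}, is randomized.
It uses linear sketches to list the symmetric difference of $S$ and $S+x$, whose size is twice the number of new sums.

Later works treated the search for this difference as a problem on dynamic strings.
This led to a Las Vegas $\bigO(m \log m)$ algorithm by Cardinal and Iacono \cite{Cardinal2021},
and to a deterministic $\bigO(m \operatorname{polylog} m)$ algorithm and a simple randomized $\bigO(m \log^2 m)$ algorithm by Axiotis et al.\ \cite{Axiotis2021}.
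Potępa \cite{Potepa2021} designed a dedicated string structure, the shift-tree.
It gives a Monte Carlo algorithm with running time $\bigO(m \log m)$ and a deterministic one with running time $\bigO(m \log m \cdot \alpha(m))$,
where $\alpha$ is the inverse Ackermann function. Both use $\bigO(m)$ space.

Recently, Le and Le \cite{Le2026} obtained a deterministic $\bigO(m)$ algorithm.
They store $S$ as sorted lists of intervals along the cycles of the map $a \mapsto a+d$, where $d$ is the last processed element.
For a new element, they compute the new interval endpoints, change coordinates using modular inverses, sort the endpoints and rebuild the lists.
Empty, full and partial cycles are tracked in packed bitsets.
The cost of sorting is bounded through a theorem of DeVos et al.\ \cite{DeVos2007} on subset sums of distinct units.

\subsection{Our contributions}

We give a short, self-contained proof of the following theorem.
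It implies both main theorems of \cite{Potepa2021}, the deterministic and the randomized one.

\begin{theorem}[name=,restate=MainTheorem]
    \label{thm:main}
    For every modulus $m$ and every multiset $X$ of elements of $\Zm$, the set $X^*$ can be computed deterministically
    in $\bigO(m \log m)$ time and $\bigO(m)$ space.
\end{theorem}

The proof is contained in Sections \ref{sec:walking} and \ref{sec:modular-subset-sum}.
In Section \ref{sec:linear}, which is not needed for Theorem \ref{thm:main},
we run the same procedure inside a recursion and recover the bound of \cite{Le2026}.

\begin{theorem}[name=,restate=LinearTheorem]
    \label{thm:linear}
    For every modulus $m$ and every multiset $X$ of elements of $\Zm$, the set $X^*$ can be computed deterministically
    in $\bigO(m)$ time and $\bigO(m)$ space.
\end{theorem}

\paragraph*{Sketch of the algorithm}

Let $d$ be the previous element and $x$ the current one.
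The previous iteration leaves us a short list $B$ that contains all positions where $S$ and $S+d$ differ.
We want the positions where $S$ and $S+x$ differ.
Whether $a$ is such a position depends only on whether $a$ and $a-x$ belong to $S$.
Hence the answers for $a-d$ and for $a$ are the same, unless $a$ or $a-x$ is in $B$.
So we start at every point of $B \cup (B+x)$ and walk in steps of $d$ for as long as we see new differences.

These walks can miss only whole cycles of the map $a \mapsto a+d$, and only if $\gcd(x,m) \neq \gcd(d,m)$.
In that case we start one more walk on each of the $\gcd(d,m)$ cycles.
If the input is grouped by its gcd with $m$, the number of additional walks is bounded in terms of the sum of the divisors of $m$, which is $\bigO(m \log m)$.
The rest of the work takes $\bigO(m)$ time.

\paragraph*{Relation to earlier work}

Charging the symmetric difference to the new sums is an idea of \cite{Axiotis2019}.
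The closest work is \cite{Le2026}, and we take two ideas from it.
One is to look at $S$ along the previous element, so that the growth of one iteration pays for the next.
The other is to group the input by gcd and bound the cost of changing groups by the sum of divisors.
Splitting the input by divisibility by a prime factor of $m$, as we do in Section \ref{sec:linear}, goes back to \cite{Koiliaris2017}.
We claim no novelty for that step; we believe that an earlier version of \cite{Le2026} also went through the prime factors of $m$ in order.

Our contribution is the walk of Section \ref{sec:walking}, which makes any ordered representation of $S$ unnecessary.
If one aims only at $\bigO(m \log m)$ time, the algorithm of \cite{Le2026} can do without bit packing and without \cite{DeVos2007}.
It still needs the interval lists, the changes of coordinates, the sorting of endpoints and the three kinds of cycles.
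None of these appears here, even in the linear-time version.

\subsection{Preliminaries}

We use the word RAM with $\Theta(\log m)$-bit words and constant-time arithmetic.
Elements of $\Zm$ are identified with $0, \dots, m-1$ and are added modulo $m$.
We write $A + x = \{a+x : a \in A\}$ and $A + A' = \{a+a' : a \in A,\ a' \in A'\}$.
The set $S \subseteq \Zm$ is stored as an array $s$, with $s[a] = 1$ if $a \in S$ and $s[a] = 0$ otherwise.

\begin{definition}
    For $S \subseteq \Zm$ and $x \in \Zm$, the set of \emph{differences} for the shift $x$ is
    \[
        \partial_x S = S \,\triangle\, (S+x) = \{a \in \Zm : s[a] \neq s[a-x]\}.
    \]
\end{definition}

Let $\gamma(x) = \gcd(x,m)$; in particular $\gamma(0) = m$.
By B\'ezout's identity, $d$ and $\gamma(d)$ have the same multiples in $\Zm$.
Therefore the sequence $a, a-d, a-2d, \dots$ visits exactly the residues congruent to $a$ modulo $\gamma(d)$.

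\section{Finding differences by walking}
\label{sec:walking}

In this section we fix $S \subseteq \Zm$ and $d, x \in \Zm$.
We are given the values $\gamma(d)$ and $\gamma(x)$, and a list $B$ that contains every element of $\partial_d S$.
Our goal is to compute $\partial_x S$.

\subsection{Seeds}

The walks start from the following points, which we call \emph{seeds}:
\begin{equation}
    \label{eq:seeds}
    W =
    \begin{cases}
        B \cup (B+x) & \text{if } \gamma(x) = \gamma(d), \\
        B \cup (B+x) \cup \{0, \dots, \gamma(d)-1\} & \text{otherwise.}
    \end{cases}
\end{equation}

\begin{lemma}
    \label{lem:seeds}
    For every $a \in \partial_x S$ there is $k \geq 0$ such that $a-kd$ is a seed and all of $a, a-d, \dots, a-kd$ belong to $\partial_x S$.
\end{lemma}
\begin{proof}
    Suppose that $b \in \partial_x S$ is not a seed.
    Then neither $b$ nor $b-x$ belongs to $\partial_d S$, so
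    \[
        s[b-d] = s[b] \neq s[b-x] = s[b-x-d],
    \]
    which means that $b-d \in \partial_x S$.
    Thus the sequence $a, a-d, a-2d, \dots$ stays in $\partial_x S$ up to and including its first seed.
    It remains to check that it contains a seed.

    If $\gamma(x) \neq \gamma(d)$, then it contains the seed $a \bmod \gamma(d)$.
    If $\gamma(x) = \gamma(d)$, then $\gamma(d)$ divides $x$, so the sequence contains $a-x$.
    Since $s[a] \neq s[a-x]$, some two consecutive terms $b$ and $b-d$ satisfy $s[b] \neq s[b-d]$.
    Then $b \in \partial_d S$, so $b$ is a seed.
\end{proof}

\subsection{The procedure}

We keep $B$ and $W$ as lists in which repetitions are allowed, so a union is a concatenation, and $|B|$ denotes the length of the list.
The result $D$ is a list too.
Its elements are marked in a Boolean array of length $m$, so the test $a \notin D$ takes constant time.
This array is allocated once, and each call erases its marks by scanning $D$ before it returns.

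\begin{algorithm}[H]
    \caption{The $\Walk$ procedure}
    \label{alg:walk}
    \begin{algorithmic}[1]
        \Function{Walk}{$S, B, d, x$}
            \State $D \gets \emptyset$
            \For{each $w$ in the list $W$ given by \eqref{eq:seeds}}
                \State $a \gets w$
                \While{$s[a] \neq s[a-x]$ and $a \notin D$}
                    \State append $a$ to $D$
                    \State $a \gets a+d$
                \EndWhile
            \EndFor
            \State \Return $D$
        \EndFunction
    \end{algorithmic}
\end{algorithm}

\begin{lemma}
    \label{lem:walk}
    If $B \supseteq \partial_d S$, then $\Walk(S,B,d,x)$ returns $D = \partial_x S$, without repetitions.
    It takes $\bigO(1 + |B| + |D|)$ time, plus $\bigO(\gamma(d))$ if $\gamma(x) \neq \gamma(d)$.
\end{lemma}
\begin{proof}
    Only elements of $\partial_x S$ enter $D$, each at most once.
    An element of $\partial_x S$ is in $D$ once the \textbf{while} loop has examined it.
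    The loop examines every seed, and it examines $b+d$ whenever it appends $b$.
    By Lemma \ref{lem:seeds} and induction on $k$, every element of $\partial_x S$ ends up in $D$.
    The loop condition succeeds $|D|$ times and fails $|W|$ times, which gives the time bound.
\end{proof}

\section{Modular Subset Sum}
\label{sec:modular-subset-sum}

Algorithm \ref{alg:add-all} performs Bellman's iterations with the help of $\Walk$.
We let it start from an arbitrary set $S$, which will be useful in Section \ref{sec:linear}.
The multiplicity of $x$ in $X$ is denoted by $\mu(x)$.

\begin{algorithm}[H]
    \caption{The $\AddAll$ algorithm}
    \label{alg:add-all}
    \begin{algorithmic}[1]
        \Function{AddAll}{$S, X, m$}
            \State $d \gets 0$, \ $B \gets \emptyset$
            \For{each distinct $x \in X$, in nondecreasing order of $\gamma(x)$}
                \For{$j \gets 1, \dots, \mu(x)$}
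                    \State $D \gets \Walk(S, B, d, x)$
                    \State set $s[a] \gets 1$ for all $a \in D$
                    \State $d \gets x$, \ $B \gets D \cup (D+x)$
                    \If{$D = \emptyset$}
                        \State \textbf{break} \Comment{Go to the next distinct element}
                    \EndIf
                \EndFor
            \EndFor
            \State \Return $S$
        \EndFunction
    \end{algorithmic}
\end{algorithm}

\begin{lemma}
    \label{lem:add-all}
    Given the values $\gamma(x)$ for $x \in X$, the call $\AddAll(S,X,m)$ returns $S + X^*$.
    It uses $\bigO(m)$ space and $\bigO\bigl(m + \sum_{g \in G} g\bigr)$ time, where $G$ is the set $\{\gamma(x) : x \in X\}$.
\end{lemma}
\begin{proof}
    \emph{Correctness.}
    We show that $B \supseteq \partial_d S$ holds at every call of $\Walk$.
    It holds initially, as $\partial_0 S = \emptyset$.
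    If it holds before an iteration of the inner loop, then $D = \partial_x S$ by Lemma \ref{lem:walk},
    and the iteration replaces $S$ by $S' = S \cup D = S \cup (S+x)$.
    The array $s'$ of $S'$ agrees with $s$ outside $D$.
    If $a \notin D \cup (D+x)$, then neither $a$ nor $a-x$ is in $D$, and so
    \[
        s'[a] = s[a] = s[a-x] = s'[a-x].
    \]
    Hence $\partial_x S' \subseteq D \cup (D+x)$, which is the invariant for the new values of $B$, $d$ and $S$.

    Every iteration is therefore an exact Bellman's iteration.
    We skip copies of $x$ only when $S + x = S$, and then they would have no effect.
    So the algorithm returns the sum of the initial set and $X^*$.

    \emph{Running time.}
    We order the input by counting sort, in $\bigO(m)$ time.
    Since $|S+x| = |S|$, each iteration has $|D| = 2(|S'| - |S|)$.
    The lists $D$ thus have total length at most $2m$, and the lists $B$ have total length at most $4m$.
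    There are at most $m$ iterations with $D \neq \emptyset$, and at most one iteration with $D = \emptyset$ for each distinct element.
    By Lemma \ref{lem:walk}, the total time is $\bigO(m)$, plus $\bigO(\gamma(d))$ for each iteration with $\gamma(x) \neq \gamma(d)$.
    This can happen in the first iteration, where $\gamma(d) = m$.
    Later it happens only when we have just finished all the elements with gcd equal to $\gamma(d)$, so at most once for each value in $G$.
    Finally, we keep a constant number of arrays and lists, each of length $\bigO(m)$.
\end{proof}

\MainTheorem*
\begin{proof}
    Compute $\gamma(x)$ for each distinct $x \in X$ by Euclid's algorithm, in $\bigO(m \log m)$ total time, and call $\AddAll(\{0\}, X, m)$.
    Every element of $G$ divides $m$, so
    \[
        \sum_{g \in G} g \;\leq\; \sum_{k \mid m} \frac{m}{k} \;\leq\; \sum_{k=1}^{m} \frac{m}{k} \;\leq\; m(1 + \ln m).
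    \]
    The claim follows from Lemma \ref{lem:add-all}.
\end{proof}

\section{Linear running time}
\label{sec:linear}

Two steps above take more than linear time: computing the gcds, and paying for the sum of divisors.
One recursion takes care of both.

\begin{lemma}
    \label{lem:divisors}
    Let $p$ be the largest prime factor of $m \geq 2$.
    The divisors of $m$ that are not divisible by $p$ sum to less than $m$.
\end{lemma}
\begin{proof}
    Write $m = p^e r$ with $p \nmid r$.
    We are summing the divisors of $r$, and every prime factor $q$ of $r$ is smaller than $p$. Hence
    \[
        \sum_{k \mid r} \frac{r}{k}
        \;\leq\; r \prod_{\text{prime } q \mid r} \Bigl(1 + \frac1q + \frac1{q^2} + \cdots\Bigr)
        \;\leq\; r \prod_{j=2}^{p-1} \frac{j}{j-1}
        \;=\; r(p-1) \;<\; m. \qedhere
    \]
\end{proof}

\LinearTheorem*
\begin{proof}
    We recursively compute both $X^*$ and the table of $\gcd(a,m)$ for all $0 \leq a < m$.
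    For $m = 1$ this is trivial.
    Otherwise, find the largest prime factor $p$ of $m$ by trial division, in $\bigO(m)$ time, and let $m' = m/p$.
    Split the input into two multisets:
    \[
        Y = \{x/p : x \in X,\ p \mid x\} \text{ over } \mathbb{Z}_{m'},
        \qquad
        Z = \{x \in X : p \nmid x\} \text{ over } \Zm.
    \]
    Solve the instance $(Y, m')$ recursively.
    The table for $m$ is filled in $\bigO(m)$ time from the table for $m'$, because
    \[
        \gcd(a,m) =
        \begin{cases}
            p \cdot \gcd(a/p,\, m') & \text{if } p \mid a, \\
            \gcd(a \bmod m',\, m') & \text{otherwise.}
        \end{cases}
    \]
    The map $y \mapsto py$ is a homomorphism from $\mathbb{Z}_{m'}$ to $\Zm$.
    Therefore $S = \{py : y \in Y^*\}$ is the set of subset sums of those elements of $X$ that are divisible by $p$,
    and $\AddAll(S, Z, m)$ returns $S + Z^* = X^*$.

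    For $x \in Z$, the number $\gamma(x)$ is a divisor of $m$ not divisible by $p$.
    By Lemmas \ref{lem:add-all} and \ref{lem:divisors}, this call takes $\bigO(m)$ time and space.
    The modulus at least halves at each level of the recursion, so the total time and space are $\bigO(m)$.
\end{proof}

\begin{remark}
    Both algorithms can also return a subset with a given sum $t \in X^*$, by the usual method (see \cite{Cardinal2021,Le2026}).
    When a residue $a$ first enters $S$, store the current element $x$ at $a$; the residue $a-x$ was in $S$ before that iteration.
    In the recursion, multiply the stored elements and their positions by $p$.
    Starting from $t$ and repeatedly subtracting the stored element, we pass through strictly earlier iterations until we reach $0$.
    This uses each copy of an element at most once and takes $\bigO(m)$ time.
\end{remark}

\end{document}
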